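\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\RR}{\mathbb{R}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}\newcommand{\XX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Locally contractible subgroups of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite-dimensional Banach space contains a closed additive
subgroup which is contractible and locally contractible, contains no line, and is not an
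absolute neighbourhood retract. In particular, a closed locally contractible subgroup of
Hilbert space need not be an ANR. We also show that for each abelian Polish group $A$
the space $A\times\ell^2$ is homeomorphic to a closed line-free subgroup of $\ell^2$.
\end{abstract}
\maketitle

In \cite{du} Dugundji proved that linear subspaces of Banach spaces are absolute retracts
(AR's). Closed additive subgroups are much less regular. In finite dimensions they are Lie
groups, but the integer-valued functions in $L^2[0,1]$ form a closed subgroup which contains
no line and is homeomorphic to $\ell^2$ (compare \cite{bp,do}). Further examples and
structure theorems may be found in \cite{adg,dg,dgk,gr}. By a theorem of Dobrowolski and
Toru\'nczyk \cite{dt}, a Polish group which is an absolute neighbourhood retract (ANR) is a
manifold modelled on a Hilbert space of finite or infinite dimension. So the basic problem
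here is to decide which local properties make a closed subgroup of Hilbert space an ANR
(see the problem lists \cite{dm,we}). Cauty \cite{ca2} showed that local connectedness is
not enough. The natural remaining condition is local contractibility, which is necessary.
It is not sufficient for arbitrary Polish groups, because of Cauty's metric linear space
which is not an AR \cite{ca1}. That space, however, is not locally convex and hence is not
isomorphic to a subgroup of a Banach space. As far as we know, the question whether a
closed locally contractible subgroup of Hilbert space must be an ANR has remained open.

In this paper we answer it in the negative, and we show that the geometry of the ambient
space plays no role: \emph{every infinite-dimensional Banach space contains a closed
line-free subgroup which is contractible and locally contractible but is not an ANR}.

For Hilbert space we obtain more. Gao and Pestov \cite{gp} proved that each abelian Polish
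group $A$ is a quotient of a closed subgroup of $\ell^1$. We represent $A$ as a quotient of
a closed subgroup of $\ell^2$ in such a way that the quotient homomorphism has a continuous
section and its kernel is homeomorphic to $\ell^2$. So, up to a factor $\ell^2$, closed
subgroups of Hilbert space are topologically as general as abelian Polish groups. The idea
is to expand the elements of $A$ into series of `digits'. In general the digits cannot be
chosen continuously, but they can if they are allowed to be measurable functions. For this
we replace convex combinations by gluing functions along subintervals. This device goes
back to Hartman and Mycielski \cite{hm}; it was used by Bessaga and Pe\l{}czy\'nski
\cite{bp} and by Niemiec \cite{ni} in the study of spaces of measurable functions, and by
Bressan and Colombo \cite{bc} for decomposable sets.

Section~1 fixes the notation and lists the standard facts we need. Section~2 deals with
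Hilbert space. In Section~3 we transfer subgroups from Hilbert space to an arbitrary
infinite-dimensional Banach space, passing through a space of rapidly approximable vectors.
The main theorem is stated and proved in Section~4.

\section{Preliminaries}

All linear spaces are real, all groups are abelian, $I=[0,1]$, and a \emph{map} is a
continuous function. The symbol $\cong$ stands for `is homeomorphic to'. A subgroup of a
linear space is \emph{line-free} if it contains no nonzero linear subspace. An
\emph{F-space} is a completely metrizable topological vector space. By a
\emph{projection} in a Hilbert space we mean an orthogonal one. For a separable Hilbert
space $V$ and a closed set $\Lambda\subset V$, $L^2(\Lambda)$ is the closed subset of
$L^2(V)=L^2(I,V)$ formed by the functions with values in $\Lambda$ almost everywhere.

A topological group $G$ is \emph{$0$-contractible} if there is a homotopy
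$h\colon G\times I\to G$ between the identity and the zero map such that $h(0,t)=0$ for all
$t$. A \emph{section} of a continuous homomorphism $\pi\colon G\to A$ is a map
$s\colon A\to G$ with $\pi\circ s=\mathrm{id}$ and $s(0)=0$. We shall use the following
known facts.
\begin{enumerate}[(P1)]
\item A $0$-contractible group is contractible and locally contractible. (Use the
compactness of $I$ and translations.)
\item If $\pi\colon G\to A$ has a section $s$ and $A'$ is a subgroup of $A$, then
$g\mapsto(\pi g,g-s(\pi g))$ is a homeomorphism of $\pi^{-1}(A')$ onto
$A'\times\ker\pi$ which preserves zero.
\item An abelian Polish group $A$ has a \emph{value}, that is, a function
$|\cdot|\colon A\to I$ such that $|a-b|$ is a complete compatible metric. If $A$ is an
F-space, we may and shall assume that $|ta|\le|a|$ for $|t|\le1$.
\item Let $\{u\}$ denote the fractional part of $u$. For $\varphi\in L^1(I)$,
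$$\int_{\{t\in I\colon\{Nt\}\in J\}}\varphi(t)\,dt\longrightarrow
\operatorname{length}(J)\int_0^1\varphi(t)\,dt\qquad(N\to\infty,\ N\in\RR)$$
uniformly with respect to intervals $J\subset[0,1)$. (This is clear for step functions,
and they are dense.)
\item Let $B$ be an infinite-dimensional Banach space and $E_1,E_2,\dots$ finite-dimensional
Hilbert spaces. There are linear maps $U_n\colon E_n\to B$ such that
$$\tfrac12\|y\|\le\|U_ny\|\le\|y\|,\qquad
\Bigl\|\sum_{k\le n}U_ky_k\Bigr\|\le2\Bigl\|\sum_{k\le l}U_ky_k\Bigr\|\quad(n\le l).$$
The sums of the convergent series $\sum_nU_ny_n$ form a closed subspace of $B$. (Combine
Dvoretzky's theorem \cite{dv} with Mazur's construction of basic sequences
\cite[Section~1.a]{lt}.)
\item (Dobrowolski and Toru\'nczyk \cite{dt}) A Polish group which is an AR and is not
locally compact is homeomorphic to $\ell^2$.
\end{enumerate}

\section{Subgroups of Hilbert space}

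We begin with a quantitative form of the fact that closed decomposable sets are retracts
(compare \cite{bc}). The estimate will be needed in Section~3.

\begin{Lem}\label{lem:retr}
Let $\Lambda$ be a nonempty closed subset of a separable Hilbert space $V$ and let
$K=L^2(\Lambda)$. There is a retraction $r\colon L^2(V)\to K$ such that
$\|r(x)-x\|\le2\dist(x,K)$ for all $x$.
\end{Lem}

\begin{proof}
Let $(u_i)_{i\ge1}$ be dense in $K$ and put $O=L^2(V)\setminus K$. Take a locally finite
partition of unity $(\phi_i)$ on $O$ such that $\phi_i(x)>0$ implies
$\|u_i-x\|^2<2\dist(x,K)^2$. Cut $[0,1)$ into consecutive intervals $J_i(x)$ of lengths
$\phi_i(x)$. For real $N\ge1$ define $r_N(x)\in K$ by
$$r_N(x)(t)=u_i(t)\qquad\text{if }\{Nt\}\in J_i(x).$$
By local finiteness and dominated convergence, $r_N(x)$ is continuous in $(x,N)$.

Fix $x_0\in O$ and apply (P4) to the functions $\|u_i(\cdot)-x_0(\cdot)\|^2$ for the
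finitely many $i$ which matter near $x_0$. We get
$$\|r_N(x)-x_0\|^2\longrightarrow\sum_i\phi_i(x_0)\|u_i-x_0\|^2<2\dist(x_0,K)^2$$
as $x\to x_0$ and $N\to\infty$. So there are a neighbourhood of $x_0$ and a number $N_0$
such that $\|r_N(x)-x\|\le2\dist(x,K)$ for all $x$ in this neighbourhood and all
$N\ge N_0$. Averaging the numbers $N_0$ by a subordinate partition of unity, we obtain a map
$N\colon O\to[1,\infty)$ for which $r(x)=r_{N(x)}(x)$ satisfies the required inequality on
$O$. By this inequality, $r$ extends continuously by the identity on $K$.
\end{proof}

\begin{Thm}\label{thm:cover}
Let $A$ be an abelian Polish group with a value $|\cdot|$. There are a separable Hilbert
space $V$, a closed line-free subgroup $G$ of $\HH=L^2(V)$ and a continuous homomorphism
$\pi\colon G\to A$ with a section $s$ such that:
\begin{enumerate}[\upshape(A)]
\item $|\pi g|\le\|g\|^2$ for $g\in G$, and $\|s(a)\|\le16|a|^{1/2}$ for $a\in A$;
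\item $\ker\pi=L^2(\Lambda_0)$ for a nonzero closed subgroup $\Lambda_0$ of $V$;
\item $\ker\pi$ is $0$-contractible and homeomorphic to $\ell^2$.
\end{enumerate}
In particular, $G\cong A\times\ell^2$.
\end{Thm}

\begin{proof}
Let $D$ be a countable dense subgroup of $A$ and $D_n=\{d\in D\colon|d|\le4^{-n}\}$ for
$n\ge0$; thus $D_0=D$. Let $V$ have an orthonormal basis $e_{n,d}$ ($n\ge0$, $d\in D_n$), and
let $\Lambda$ be the closed subgroup of all $x\in V$ whose coordinates satisfy
$2^nx_{n,d}\in\ZZ$. For $x\in\Lambda$ put
$$p(x)=\sum_{n,d}(2^nx_{n,d})\,d\in A.$$
Since $k=2^nx_{n,d}$ is an integer, $|kd|\le|k|4^{-n}\le k^24^{-n}=x_{n,d}^2$. So the series
converges absolutely, $p$ is a homomorphism and $|p(x)|\le\|x\|^2$. Let
$$G=\{g\in L^2(\Lambda)\colon p\circ g\text{ is constant almost everywhere}\}$$
and let $\pi g$ be this constant. The group $G$ is closed, because convergent sequences in
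$\HH$ have almost everywhere convergent subsequences. It is line-free, because the
coordinates of its elements take values in the groups $2^{-n}\ZZ$. Integration gives
$|\pi g|\le\|g\|^2$, and (B) holds with $\Lambda_0=\ker p\ni e_{0,0}$.

To build the section, fix $n\ge0$ and cover $A$ by the open sets
\begin{gather*}
O_0=\{a\colon|a|<4^{-n-2}\},\\
O_d=\{a\colon|a-d|<4^{-n-2},\ |a|>4^{-n-3}\}\qquad(d\in D,\ d\ne0).
\end{gather*}
Take a subordinate locally finite partition of unity $(\phi_d)_{d\in D}$. Using a fixed
enumeration of $D$, cut $[0,1)$ into consecutive intervals of lengths $\phi_d(a)$, and let
$\alpha_n(a)$ be the step function equal to $d$ on the interval with index $d$. Then
$|\alpha_n(a)(t)-a|<4^{-n-2}$ for all $t$, and $\alpha_n(a)=0$ if $|a|\le4^{-n-3}$.
Moreover, the measure of the set where $\alpha_n(a')$ differs from $\alpha_n(a)$ tends to
$0$ as $a'\to a$.

Put $\alpha_{-1}=0$. The function $d_n(a)=\alpha_n(a)-\alpha_{n-1}(a)$ takes values in
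$D_n$. Let $\eps_n(d)=2^{-n}e_{n,d}$ for $d\ne0$, let $\eps_n(0)=0$, and define
$$s(a)=\sum_{n\ge0}\eps_n\circ d_n(a)\in L^2(\Lambda).$$
The $n$th term is continuous in $a$ and has norm at most $2^{-n}$, so $s$ is continuous.
This term vanishes unless $|a|>4^{-n-3}$, that is, unless $2^{-n}<8|a|^{1/2}$. Hence
$\|s(a)\|\le16|a|^{1/2}$. Finally, $p(s(a)(t))=\lim_n\alpha_n(a)(t)=a$ for each
$t\in[0,1)$. So $s(a)\in G$ and $\pi s(a)=a$.

Multiplication by the indicators of $[t,1]$ shows that $L^2(\Lambda_0)$ is
$0$-contractible. By Lemma~\ref{lem:retr} it is an AR. It is not locally compact, since for
each $\delta>0$ the functions $1_Ze_{0,0}$ with measurable $Z\subset[0,\delta]$ do not form
a totally bounded set. Now apply (P6) and (P2).
\end{proof}

\begin{Cor}\label{cor:class}
For a topological space $X$, the product $X\times\ell^2$ is homeomorphic to a closed
line-free subgroup of $\ell^2$ iff it is homeomorphic to an abelian Polish group.
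\end{Cor}

\begin{proof}
Use Theorem~\ref{thm:cover} and $\ell^2\times\ell^2\cong\ell^2$.
\end{proof}

The circle group $\TT$ and its countable power give, respectively, a homotopically
nontrivial closed subgroup of $\ell^2$ and a connected, locally connected one which is not
an ANR. Examples with these properties were first constructed in \cite{gr} and \cite{ca2}.

When $A$ is a linear space, the contraction can be made linear.

\begin{Pro}\label{pro:lin}
Let $A$ be a separable F-space. There are a separable Hilbert space $\XX$, a closed subgroup
$F$ of $\XX$, a continuous homomorphism $q\colon F\to A$ with a section $\sigma$, and a
strongly continuous family $(h_t)_{t\in I}$ of linear operators on $\XX$ such that
$h_0=1$, $h_1=0$, $\|h_t\|\le3$ and $h_t(F)\subset F$.
\end{Pro}

\begin{proof}
Take $\HH,G,\pi,s$ from Theorem~\ref{thm:cover}. Let $\XX=L^2([0,\infty),\HH)$ and extend
its elements by zero to $\RR$. For $G$-valued $f\in\XX$ define a $1$-periodic function by
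$$\Phi f(u)=\sum_{i\in\ZZ}2^{-u-i}\,\pi(f(u+i)).$$
By (A) and (P3), the series converges absolutely for almost all $u$ and
$\int_0^1|\Phi f(u)|\,du\le\|f\|^2$. Hence the $G$-valued functions $f$ for which $\Phi f$
is constant almost everywhere form a closed subgroup $F$, and the constant $q(f)$ is a
continuous homomorphism. Let $\sigma(a)(u)=s(2^ua)$ for $u\in[0,1)$ and $\sigma(a)(u)=0$
otherwise. Since $s$ is bounded and continuous, $\sigma$ is a section of $q$.

For $v\ge0$ the shift $T_vf=f(\cdot-v)$ is an isometry of $\XX$, and
$\Phi(T_vf)(u)=2^{-v}\Phi f(u-v)$. So $T_v(F)\subset F$ and $q\circ T_v=2^{-v}q$. In
particular, $2T_1-1$ maps $F$ into $\ker q$. For $v\in I$ let $M_v$ be multiplication by the
indicator of $\{u\colon\{u\}\ge v\}$. This set is periodic, so $M_v$ preserves $\ker q$.
It suffices to put $h_t=2T_{2t}-1$ for $t\le\frac12$ and $h_t=M_{2t-1}(2T_1-1)$ for
$t\ge\frac12$.
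\end{proof}

\section{Transfer to Banach spaces}

Let $\XX$ be a separable Hilbert space and $0=P_0\le P_1\le\dots$ a sequence of projections
of finite rank. Put $W_n=P_n\XX$ and, for $j\ge1$,
$$\|x\|_{(j)}=\sup_{n\ge0}2^{jn}\|(1-P_n)x\|.$$
Let $S=S(P_n)$ be the space of all $x\in\XX$ for which all these numbers are finite, with the
topology given by the norms $\|\cdot\|_{(j)}$. For every integer $N\ge0$,
$$\|x\|\le\|x\|_{(j)}\le\max\bigl(2^{jN}\|x\|,\,2^{-N}\|x\|_{(j+1)}\bigr).$$
So the inclusion $S\to\XX$ is continuous, and the two topologies agree on bounded subsets
of $S$.

\begin{Lem}\label{lem:S}
Let $\XX,F,h_t$ be as in Proposition~\textup{\ref{pro:lin}} and let $C'\subset F$ be
compact. The projections $P_n$ can be chosen so that $F\cap S$ is a closed $0$-contractible
subgroup of $S$, $C'\subset S$, and the inclusion $C'\to S$ is continuous.
\end{Lem}

\begin{proof}
Choose $P_n$ inductively so that $\|(1-P_n)y\|\le2^{-n^2}$ for all $y$ in the compact set
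$$C'\cup\{h_tx\colon t\in I,\ x\in W_{n-1},\ \|x\|\le1\}.$$
Then $C'$ is bounded in $S$. For $n\ge1$ and $x\in\XX$,
$$\|(1-P_n)h_tx\|\le2^{-n^2}\|x\|+3\|(1-P_{n-1})x\|.$$
So the operators $h_t$ are uniformly bounded in each norm $\|\cdot\|_{(j)}$. By the remark
preceding the lemma, the inclusion $C'\to S$ and the function
$S\times I\ni(x,t)\mapsto h_tx\in S$ are continuous.
\end{proof}

The aim of this section is to prove

\begin{Thm}\label{thm:transfer}
Let $S=S(P_n)$ and let $B$ be an infinite-dimensional Banach space. There are a closed
line-free subgroup $\Gamma$ of $B$ and a continuous homomorphism $\Pi\colon\Gamma\to S$ which
has a section and whose kernel is $0$-contractible.
\end{Thm}

We shall work with series of Euclidean blocks given by (P5). All we know about the norm of
such a series is that it lies, up to a constant, between the supremum and the sum of the
norms of the blocks. Therefore $\Pi$ has to be controlled by the supremum, and the section
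and the contraction by the sum. We first set up the construction and then prove three
lemmas.

Apply Theorem~\ref{thm:cover} to the group $\XX$ with the value $\min(1,\|x\|)$. We get
$\HH,G,\pi,s$. Let $K=\ker\pi$ and let $r\colon\HH\to K$ be given by Lemma~\ref{lem:retr}.
Put $\omega(\delta)=\delta^2$ for $\delta<1$ and $\omega(\delta)=\infty$ for $\delta\ge1$.
Then
\begin{equation}\label{eq:basic}
\|\pi g\|\le\omega(\|g\|),\qquad\|s(x)\|\le16\min(1,\|x\|)^{1/2},\qquad\|r(y)\|\le3\|y\|.
\end{equation}
By compactness we can choose inductively projections $0=Q_0\le Q_1\le\dots$ of finite rank
in $\HH$ which converge strongly to the identity and satisfy, for $n\ge1$,
\begin{equation}\label{eq:Q}
\begin{aligned}
\|(1-Q_n)s(x)\|&\le8^{-n}&&\text{if }x\in W_n,\ \|x\|\le4^{n^2},\\
\|(1-Q_n)r(y)\|&\le8^{-n}&&\text{if }y\in Q_{n-1}\HH,\ \|y\|\le4^{n^2}.
\end{aligned}
\end{equation}

An \emph{array} is a family $z=(a_{jm},g_{jm})_{1\le j\le m}$ with $a_{jm}\in W_m$ and
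$g_{jm}\in\HH$. We agree that $a_{jm}=0$ for $m<j$. Put $R_{mm}=Q_m$ and
$R_{nm}=2^{n-m}(Q_n-Q_{n-1})$ for $n>m$. The \emph{$n$th block} of $z$ is
$$\Delta_nz=\Bigl((4^{-n}a_{jn})_{j\le n},\ (2^{-j}R_{nm}g_{jm})_{j\le m\le n}\Bigr).$$
It belongs to the finite-dimensional Hilbert sum
$E_n=W_n^{\,n}\oplus\bigoplus_{j\le m\le n}R_{nm}\HH$. Since
\begin{equation}\label{eq:invert}
g_{jm}=\sum_{n\ge m}2^{m-n}R_{nm}g_{jm},
\end{equation}
every bounded sequence in $\prod_nE_n$ is the sequence of blocks of exactly one array.

Take $U_n$ from (P5). Let $Y$ be the space of arrays for which $\sum_nU_n\Delta_nz$
converges, with $\|z\|_Y$ equal to the norm of the sum. Then $Y$ is isometric to a closed
subspace of $B$, and we identify it with this subspace. Put
$\tau_n(z)=\sup_{k\ge n}\|\Delta_kz\|$. By (P5), $\tau_n(z)\to0$ for $z\in Y$ and
\begin{equation}\label{eq:two}
\tfrac18\tau_1(z)\le\|z\|_Y\le\sum_n\|\Delta_nz\|.
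\end{equation}
Each array for which the last sum is finite belongs to $Y$. By \eqref{eq:invert},
\begin{equation}\label{eq:entry}
\|a_{jm}\|\le4^m\tau_m(z),\qquad
\Bigl(\sum_{j\le m}4^{-j}\|g_{jm}\|^2\Bigr)^{1/2}\le2\tau_m(z).
\end{equation}
In particular, the entries are continuous on $Y$, and
$$\Gamma_0=\{z\in Y\colon g_{jm}\in G\text{ and }\pi g_{jm}=2^{jm}a_{jm}
\text{ for all }j\le m\}$$
is a closed subgroup of $Y$. It is line-free because $G$ is. By \eqref{eq:basic} and
\eqref{eq:entry}, for $z\in\Gamma_0$ and $n\ge0$,
\begin{equation}\label{eq:tail}
\sum_{m>n}\|a_{jm}\|\le2^{-jn}\,\omega\bigl(2^{j+1}\tau_{n+1}(z)\bigr).
\end{equation}
So the homomorphisms $\Pi_jz=\sum_ma_{jm}\in\XX$ are well defined on $\Gamma_0$. Let
$$\Gamma=\{z\in\Gamma_0\colon\Pi_1z=\Pi_2z=\dots\}$$
and let $\Pi z$ be the common value.

\begin{Lem}\label{lem:Pi}
The group $\Gamma$ is closed and $\Pi\colon\Gamma\to S$ is continuous.
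\end{Lem}

\begin{proof}
Since $a_{jm}\in W_m$, the left side of \eqref{eq:tail} bounds $\|(1-P_n)\Pi_jz\|$. As
$\tau_n(z)\to0$, the number $\|\Pi_jz\|_{(j)}$ is finite. Moreover, it does not exceed
$\omega(2^{j+4}\|z\|_Y)$. So $\Pi_j$ is continuous for the norm $\|\cdot\|_{(j)}$, and both
claims follow.
\end{proof}

In the next two proofs $\theta(u)=\min(1,\max(0,u))$.

\begin{Lem}\label{lem:section}
The homomorphism $\Pi$ has a section.
\end{Lem}

\begin{proof}
For $x\in S$ put $\nu_j=\nu_j(x)=j+2^{j+4}\|x\|_{(j+4)}$ and
$$a_{jm}=\theta(m-\nu_j)P_mx-\theta(m-1-\nu_j)P_{m-1}x,\qquad g_{jm}=s(2^{jm}a_{jm}).$$
These entries are continuous in $x$, they vanish for $x=0$, and $\sum_ma_{jm}=x$ for each
$j$. It remains to show that this array belongs to $Y$ and depends continuously on $x$.

If $m\le\nu_j$, both entries vanish. If $m>\nu_j$, then $\|a_{jm}\|\le2\|x\|\le m$. So
$\|2^{jm}a_{jm}\|\le4^{m^2}$ and, by \eqref{eq:Q}, $\|(1-Q_n)g_{jm}\|\le8^{-n}$ for all
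$n\ge m$. Let $z_{jm}(x)$ be the array which has the entries $a_{jm},g_{jm}$ at the place
$(j,m)$ and zeros elsewhere. For $n>m$ its $n$th block has norm at most
$2^{-j}2^{n-m}8^{1-n}$, independently of $x$. Hence $z_{jm}\colon S\to Y$ is continuous and
\begin{equation}\label{eq:single}
\|z_{jm}(x)\|_Y\le m4^{-m}+2^{-j}\bigl(\|g_{jm}\|+3\cdot8^{-m}\bigr).
\end{equation}
If $m\ge\nu_j+2$, then $a_{jm}=(P_m-P_{m-1})x$ and
$$\|2^{jm}a_{jm}\|\le2^{j+4}16^{-m}\|x\|_{(j+4)}\le m16^{-m}\le4^{-m},$$
so $\|g_{jm}\|\le16\cdot2^{-m}$. Since $\nu_j$ is locally bounded, the series
$z_j(x)=\sum_{m\ge j}z_{jm}(x)$ converges locally uniformly on $S$. At most two integers lie
in $(\nu_j,\nu_j+2)$, and for them $\|g_{jm}\|\le16$. Thus $\sum_m\|g_{jm}\|\le48$ and, by
\eqref{eq:single},
$$\|z_j(x)\|_Y\le\sum_{m\ge j}m4^{-m}+49\cdot2^{-j}.$$
So $\sum_jz_j(x)$ converges uniformly on $S$, and its sum is a section of $\Pi$.
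\end{proof}

\begin{Lem}\label{lem:kernel}
The kernel of $\Pi$ is $0$-contractible.
\end{Lem}

\begin{proof}
For $z\in\ker\Pi$ put
$$b_{jm}=\sum_{l\le m}a_{jl}=-\sum_{l>m}a_{jl}\in W_m,\qquad
f_{jm}=g_{jm}-s(\pi g_{jm})\in K.$$
For $t\ge1$ let $n$ be the integer part of $t$ and let $Q_t=Q_n+(t-n)(Q_{n+1}-Q_n)$. Define
an array $z^t$ by
\begin{align*}
a^t_{jm}&=\theta(t-m)\,b_{jm}-\theta(t-m+1)\,b_{j,m-1},\\
g^t_{jm}&=s(2^{jm}a^t_{jm})+r\bigl(\theta(t-m)\,Q_tf_{jm}\bigr).
\end{align*}
These entries are continuous in $(z,t)$ and vanish for $m>n+1$. For $m<n$ we have
$a^t_{jm}=a_{jm}$. Further, $g^t_{jm}\in G$, $\pi g^t_{jm}=2^{jm}a^t_{jm}$ and
$\sum_ma^t_{jm}=0$. Note also that $z^1=0$ and $0^t=0$. Put $z^\infty=z$. We shall show that
$(z,t)\mapsto z^t$ is a map of $\ker\Pi\times[1,\infty]$ into $Y$. Its values then lie in
$\ker\Pi$, and the lemma follows.

For an array with second components $y_{jm}$ write
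$$[y_{jm}]=\Bigl(\sum_{j\le m}4^{-j-m}\|y_{jm}\|^2\Bigr)^{1/2}\le\sup_{j,m}\|y_{jm}\|.$$
The part of the $k$th block which comes from the $y_{jm}$ has norm at most $2^k[y_{jm}]$. If
all the entries with $m\ge k$ vanish, the whole $k$th block has norm at most
$2^k[(1-Q_{k-1})y_{jm}]$.

\emph{Finite $t$.} Suppose $\tau_1(z)\le\rho$. By \eqref{eq:entry},
$\|a^t_{jm}\|\le4^{m+1}\rho$ and $\|f_{jm}\|\le2^{m+1}\rho+16$. So there is $k_0$, depending
only on $\rho$, such that $\|2^{jm}a^t_{jm}\|$ and $\|f_{jm}\|$ do not exceed $4^{k^2}$
whenever $k\ge\max(k_0,m)$. Now \eqref{eq:Q} gives
\begin{equation}\label{eq:capt}
\|(1-Q_k)s(2^{jm}a^t_{jm})\|\le8^{-k}\qquad\text{for }k\ge\max(k_0,m).
\end{equation}
The arguments of $r$ lie in $Q_{n+1}\HH$, so \eqref{eq:Q} also gives
$\|(1-Q_k)g^t_{jm}\|\le2\cdot8^{-k}$ for $k\ge\max(k_0,n+2)$. Consequently,
\begin{equation}\label{eq:far}
\|\Delta_kz^t\|\le16\cdot4^{-k}\qquad\text{for }k>\max(k_0,n+2).
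\end{equation}
Thus $\sum_k\|\Delta_kz^t\|$ converges locally uniformly in $(z,t)$. Hence $z^t\in Y$ and
$z^t$ is continuous for $t<\infty$.

\emph{Continuity at $t=\infty$.} Let $z$ run through a sequence converging to
$\bar z\in\ker\Pi$, and let $t$ run through a sequence of real numbers tending to $\infty$.
We suppress the index. The numbers $\tau_1(z)$ are bounded by some $\rho$, and we may assume
that $n\ge k_0$. By \eqref{eq:two}, $\tau_l(z)\to0$ whenever $l\to\infty$ along the
sequence. By (P5), $\sum_{k<n}U_k\Delta_kz\to\bar z$. So it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_{k<n}\|\Delta_k(z^t-z)\|+\sum_{k\ge n}\|\Delta_kz^t\|\longrightarrow0.
\end{equation}
The terms with $k>n+2$ are covered by \eqref{eq:far}. For the others write $z^t=u+v+w$,
where $u$ is the part of $z$ with $m<n$, $u+v$ is the part of $z^t$ with $m<n$, and $w$ is
the part of $z^t$ with $m\in\{n,n+1\}$. For $k<n$ we have $\Delta_k(z^t-z)=\Delta_kv$, and
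for $k\ge n$ we have $\|\Delta_ku\|\le\tau_n(z)$. It remains to estimate the blocks of $v$
and $w$ with $k\le n+2$.

The first components of $v$ vanish. Its second components are
$v_{jm}=r(Q_tf_{jm})-f_{jm}$ for $m<n$. Since $f_{jm}\in K$, Lemma~\ref{lem:retr} and
\eqref{eq:capt} yield
$$\|v_{jm}\|\le3\|(1-Q_n)f_{jm}\|\le3\|(1-Q_n)g_{jm}\|+3\cdot8^{-n}.$$
With the brackets restricted to $m<n$,
$$[(1-Q_n)g_{jm}]\le\sum_{l>n}[(Q_l-Q_{l-1})g_{jm}]\le\sum_{l>n}2^{-l}\|\Delta_lz\|
\le2^{-n}\tau_n(z).$$
Therefore
$$\sum_{k\le n+2}\|\Delta_kv\|\le2^{n+3}[v_{jm}]\le24\bigl(\tau_n(z)+4^{-n}\bigr)
\longrightarrow0.$$

For $w$ only the three blocks $k=n,n+1,n+2$ have to be considered. Let $m\in\{n,n+1\}$. Then
$\|a^t_{jm}\|\le\|b_{jn}\|+\|b_{j,n-1}\|$. So the first components of $w$ contribute to each
block at most
$$2\cdot4^{-n}\sum_{l\le n}4^l\|\Delta_lz\|,$$
which tends to $0$ (split the sum at $l=n/2$). The second components contribute at most
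$$4\sum_{m=n}^{n+1}\Bigl(\sum_{j\le m}4^{-j}\|g^t_{jm}\|^2\Bigr)^{1/2}.$$
By \eqref{eq:basic},
$$\|g^t_{jm}\|\le\|s(2^{jm}a^t_{jm})\|+3\|s(\pi g_{jn})\|+3\|g_{jn}\|,$$
where the last two terms are absent for $m=n+1$. By \eqref{eq:entry},
$\sum_j4^{-j}\|g_{jn}\|^2\to0$. The terms containing $s$ are bounded uniformly in $j$. For
each fixed $j$ they tend to $0$, because $g_{jn}\to0$ and, by \eqref{eq:tail},
$$\|2^{jm}a^t_{jm}\|\le2^{j(n+1)}\bigl(\|b_{jn}\|+\|b_{j,n-1}\|\bigr)
\le2^{2j+1}\omega\bigl(2^{j+1}\tau_n(z)\bigr)\longrightarrow0.$$
By dominated convergence with the weights $4^{-j}$, the contribution of the second
components tends to $0$ as well. This proves \eqref{eq:goal}.
\end{proof}

Lemmas~\ref{lem:Pi}, \ref{lem:section} and \ref{lem:kernel} together prove
Theorem~\ref{thm:transfer}.

\section{Main results}

We shall use the following two theorems.

\begin{Thm}[Cauty \cite{ca1}]\label{thm:cauty}
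There is a $\sigma$-compact metric linear space which is not an AR.
\end{Thm}

\begin{Thm}[Dobrowolski \cite{do}]\label{thm:dob}
Let $E$ be a $\sigma$-compact convex subset of a metric linear space. If every map from a
closed subset of a compact metric space into $E$ extends over the whole space, then $E$ is
an AR.
\end{Thm}

Our main result reads as follows.

\begin{Thm}\label{thm:main}
Every infinite-dimensional Banach space contains a closed line-free subgroup which is
contractible and locally contractible but is not an ANR.
\end{Thm}

To prove it, we locate the failure of the AR-property on a compact set. The argument below
is standard in the theory of admissible spaces, which originates with Klee \cite{kl}.

\begin{Lem}\label{lem:compact}
There are a separable F-space $A$ and a compact set $C\subset A$ such that the inclusion
$C\to A$ is not a composition of maps $C\to X\to A$ with $X$ an ANR.
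\end{Lem}

\begin{proof}
Let $E$ be given by Theorem~\ref{thm:cauty} and let $A$ be its completion. By
Theorem~\ref{thm:dob}, there are a compact metric space $(Z,\varrho)$, a nonempty closed set
$Z_0\subset Z$ and a map $f\colon Z_0\to E$ which has no extension $Z\to E$. Put $C=f(Z_0)$
and suppose that the inclusion $C\to A$ factors through an ANR.

Embed $C$ in the Hilbert cube. The inclusion $C\to A$ then extends to a map
$\gamma\colon O\to A$ on a neighbourhood $O$ of $C$. Let $q_k$ be the self-map of the cube
which replaces all coordinates after the $k$th one by $0$, and fix $\eps>0$. For large $k$
we have $q_k(C)\subset O$ and $|\gamma(q_kc)-c|\le\eps$ on $C$. Since $\dim q_k(C)\le k$ and
$E$ is dense in $A$, there are a finite partition of unity $(\phi_l)$ on $q_k(C)$, with at
most $k+1$ nonzero terms at each point, and points $e_l\in E$ such that
$|e_l-\gamma|\le\eps/(k+1)$ where $\phi_l>0$. By (P3), $|\sum_l\phi_le_l-\gamma|\le\eps$.
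So $f$ is a uniform limit of maps into finite-dimensional subspaces of $E$. By Tietze's
theorem there are maps $f_n\colon Z\to E$ with $|f_n-f|\le1/n$ on $Z_0$.

Choose $\delta_1>\delta_2>\dots\to0$ so that $\varrho(z,z')\le\delta_n$ implies
$|f_k(z)-f_k(z')|\le1/n$ for $k=n,n+1$. Define $\bar f\colon Z\to E$ by $\bar f=f$ on $Z_0$,
$\bar f(z)=f_1(z)$ if $\varrho(z,Z_0)\ge\delta_1$, and
$$\bar f(z)=(1-t)f_n(z)+tf_{n+1}(z)\quad\text{if}\quad
\varrho(z,Z_0)=(1-t)\delta_n+t\delta_{n+1},\ t\in I.$$
In the last case $|\bar f(z)-f(z')|\le4/n$, where $z'$ is a point of $Z_0$ nearest to $z$.
Hence $\bar f$ is continuous, contrary to the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $B$ be an infinite-dimensional Banach space. Take $A$ and $C$ from
Lemma~\ref{lem:compact}, and $\XX,F,q,\sigma$ from Proposition~\ref{pro:lin}. Let $S$ be
given by Lemma~\ref{lem:S} for $C'=\sigma(C)$. Finally, let $\Gamma\subset B$ and
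$\Pi\colon\Gamma\to S$ be as in Theorem~\ref{thm:transfer}, and let $\Sigma$ be a section of
$\Pi$. Put
$$L=\Pi^{-1}(F\cap S).$$
This is a closed line-free subgroup of $B$. By (P2), there is a homeomorphism
$L\cong(F\cap S)\times\ker\Pi$ which preserves zero. Both factors are $0$-contractible, so
$L$ is $0$-contractible. By (P1), it is contractible and locally contractible.

The functions $\Sigma\circ\sigma\colon C\to L$ and $q\circ\Pi\colon L\to A$ are continuous,
and their composition is the inclusion of $C$ in $A$. By Lemma~\ref{lem:compact}, $L$ is not
an ANR.
\end{proof}

In Hilbert space Section~3 is not needed. If $A$ is as in Lemma~\ref{lem:compact}, the group
$G\cong A\times\ell^2$ of Theorem~\ref{thm:cover} is already a counterexample. Since closed
subgroups of $\RR^n$ are Lie groups, we also obtain

\begin{Cor}
A Banach space is finite-dimensional iff each of its closed locally contractible subgroups
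is an ANR.
\end{Cor}

Two problems are left open by our methods.

\textbf{Question 1.} Does every non-nuclear Fr\'echet space contain a closed locally
contractible subgroup which is not an ANR?

\textbf{Question 2.} Which Banach spaces contain, for every abelian Polish group $A$, a
closed subgroup homeomorphic to $A\times\ell^2$?

\end{document}
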